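# FOUNDER CONTROL IN THE SPATIALLY EXPLICIT NON-MENDELIAN DIPLOID MODEL

Claude

*Autonomous unpublished manuscript*

We study the diploid model of Lanchier and Neuhauser (2009) when each allele resists invasion in the mean-field model. It was conjectured that local interactions destroy this bistability, so that for almost all parameters one allele wins regardless of the initial frequencies. We disprove this conjecture for the nearest neighbor model in high dimensions, and for its long range version in every dimension $d\ge2$. On an open set of parameters neither allele can invade the other, and the initial frequency decides the winner, with asymptotically the mean-field threshold. The predicted transition curve is replaced by a band. For the long range model, we prove that one allele fixates on each side of this band.

**1. Introduction.** A driving allele is one that heterozygotes transmit to more than half of their offspring. When heterozygotes are also poor competitors, a population fixed for either allele may resist a small number of copies of the other. In a well-mixed population the winner is then the allele whose initial frequency exceeds a threshold. This is called founder control.

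Founder control is expected to disappear when interactions are local. An infinite population contains arbitrarily large patches of both types, so the winner should be the type favored by the motion of the boundary between two patches. This is the principle of Durrett and Levin (1994), discussed as Case 2 in Durrett (2009). It is supported by results for rapid stirring, long range and weak selection [Durrett and Neuhauser (1994), Neuhauser (1994), Cox, Durrett and Perkins (2013)]. Lanchier and Neuhauser (2009) conjectured accordingly that the founder control region of their model of meiotic drive collapses to a curve (their Figure 2). Off this curve, one allele determined by the parameters should fixate whenever both alleles start in infinite number. They proved fixation when one allele has a large enough advantage.

We show that the curve opens into a band, inside which founder control persists. The reason is that a planar boundary can favor one allele or the other according to its orientation. Every finite patch, of either type, is then eroded.

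That anisotropy can stabilize two phases on an open set of parameters goes back to Toom (1980); see also Bennett and Grinstein (1985), Durrett and Gray (1985) and Bramson and Gray (1991). Liu, Guo and Evans (2007) observed the dependence on orientation in simulations of the quadratic contact process. The classical examples have an asymmetric rule, or a type that cannot leave a rectangle. The diploid model has all the symmetries of the lattice, and a single gene can fill any finite set. The anisotropy has to be found in the equation of the fronts.

The state of the process is $\xi_t:\mathbb Z^d\times\{1,2\}\to\{0,1\}$, where $\xi_t(x,i)=1$ if the $i$th gene at $x$ is of type $a$, and $0$ if it is of type $b$. Let
$$A(p_1,p_2)=\phi_{aa}p_1p_2+\tfrac12\phi_{ab}(p_1+p_2-2p_1p_2),$$
$$B(p_1,p_2)=\phi_{bb}(1-p_1)(1-p_2)+\tfrac12\phi_{ba}(p_1+p_2-2p_1p_2),$$
and let $Pg(x)$ be the average of $g$ over $x+\mathcal N$. Each gene at $x$ flips
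$$b\to a\ \text{ at rate } PA(\xi)(x),\qquad a\to b\ \text{ at rate } PB(\xi)(x).$$
We consider two neighborhoods $\mathcal N$, each with a large parameter $m$.

- (NN) The $2d$ nearest neighbors, with $m=d$. Up to a time change, this is the model of Lanchier and Neuhauser.
- (LR) The box $\{0<\|y\|_\infty\le L\}$ in a fixed dimension $d\ge2$, with $m=L$.

Let $\mathcal P$ be the set of parameters $\phi$ with
$$\phi_{ab},\phi_{ba}>0,\qquad \phi_{aa}>\max(\phi_{ba},\phi_{ab}/2),\qquad \phi_{bb}>\max(\phi_{ab},\phi_{ba}/2).$$
On $\mathcal P$, the function $A$ is increasing and $B$ is decreasing, so the process is attractive.

*The mean-field model.* Write $A(z)=A(z,z)$, $B(z)=B(z,z)$ and $G(x,z)=(1-x)A(z)-xB(z)$. In a well-mixed population in Hardy–Weinberg proportions, the frequency of $a$ solves $p'=f(p)$, where
$$f(p)=G(p,p)=p(1-p)\big[(\phi_{aa}-\phi_{ba})p-(\phi_{bb}-\phi_{ab})(1-p)\big].$$
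On $\mathcal P$, the zeros $0$ and $1$ are stable and the third zero $p^*\in(0,1)$ is unstable.

To describe planar boundaries, call *kernel* a bounded even probability density $J$ on $[-1,1]$ that is positive and nonincreasing on $[0,1)$. Its kurtosis is $\sigma_4/\sigma_2^2$, where $\sigma_n=\int y^nJ(y)\,dy$. A *front* is a continuous nondecreasing function $X$ on $\mathbb R$ with limits $0$ and $1$. It is a *standing wave* if
$$\mathcal G_JX(t):=\int G(X(t),X(t+y))\,J(y)\,dy=0\qquad\text{for all }t.$$

We may assume that the drive $\kappa=\phi_{ab}-\phi_{ba}$ is nonnegative. Let $\mathcal Q$ be the convex set of triples $\phi'=(\phi_{ab},\phi_{ba},\phi_{bb})$ with
$$\phi_{ab}\ge\phi_{ba}>0,\qquad \phi_{bb}>\max(\phi_{ab},\phi_{ab}/2+\kappa).$$
When $\phi_{ab}\le2\phi_{ba}$ the last condition is just $\phi_{bb}>\phi_{ab}$, so the whole founder control region of the mean-field model is covered.

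THEOREM 1 (Standing waves). *For each kernel $J$ and $\phi'\in\mathcal Q$, there is exactly one value $\phi_{aa}=h_J(\phi')$ for which $\phi\in\mathcal P$ and a standing wave exists. The function $h_J$ is real analytic and*
$$\phi_{bb}-\kappa\le h_J\le\phi_{bb}+\kappa/2.\tag{1}$$
*If $J_1$ and $J_2$ have different kurtoses, then $h_{J_1}\ne h_{J_2}$ outside a closed null subset of $\mathcal Q$. For fixed $\phi_{ba}<\phi_{ab}<2\phi_{ba}$, the exceptional values of $\phi_{bb}$ are isolated.*

This contrasts with equations of the form $X=g(J*X)$, where the balance point does not depend on the kernel [Ermentrout and McLeod (1993)].

*The spatially explicit model.* For (LR), let $\mathcal J$ be the set of densities $J_e$ of $e\cdot U$, where $\|e\|_1=1$ and $U$ is uniform on $[-1,1]^d$. For (NN), let $\mathcal J$ be the set of all kernels. Put
$$h_-=\inf_{J\in\mathcal J}h_J,\qquad h_+=\sup_{J\in\mathcal J}h_J,\qquad \mathcal F=\{\phi:\ \phi'\in\mathcal Q,\ h_-(\phi')<\phi_{aa}<h_+(\phi')\}.$$
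The set $\mathcal F$ is open. In both cases $\mathcal J$ contains the uniform and triangular densities, given by $e=e_1$ and $e=(e_1+e_2)/2$. Their kurtoses are $9/5$ and $12/5$. By Theorem 1,
$$h_-(\phi')<h_+(\phi')\qquad\text{for almost every }\phi'\in\mathcal Q.$$

THEOREM 2 (Founder control). *Consider (NN) or (LR). Let $\mathcal C\subset\mathcal F$ be compact and $\epsilon>0$. If $m$ is large enough, the following hold for all $\phi\in\mathcal C$.*

1. *An allele that starts with finitely many copies dies out almost surely, and its extinction time has an exponential tail.*
2. *Let the initial genes be independent and of type $a$ with probability $p$. If $p\ge p^*+\epsilon$, then almost surely each site is $aa$ from some time on. If $p\le p^*-\epsilon$, then almost surely each site is $bb$ from some time on.*
3. *If genes also mutate, in both directions and at small enough rates, there are at least two stationary distributions.*

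Part 2 disproves the conjecture. Outside the band, the predicted behavior does hold for the long range model.

THEOREM 3 (Fixation). *Consider (LR) and $\phi'\in\mathcal Q$. If $\phi_{aa}>h_+$ and $L$ is large, then from any configuration with infinitely many genes of type $a$, almost surely each site is $aa$ from some time on. The same holds for $b$ if $\phi_{aa}<h_-$.*

Thus the long range phase diagram over $\mathcal Q$ is determined except on the two boundaries of the band. By (1), the band closes in the absence of drive. Our bounds on $m$ are not explicit, and we do not settle the nearest neighbor model in low dimensions. Conjecture 5 of Lanchier and Neuhauser, which concerns parameters far from the band, also remains open.

Theorem 1 is proved in Section 2. Section 3 compares the process with its mean-field dynamics, with estimates that are uniform in the dimension. Sections 4 and 5 prove Theorems 2 and 3.

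**2. The mean-field model.** Fronts of nonlocal bistable equations are classical [Chen (1997), Bates et al. (1997)], and we use the usual sliding and shifting arguments [Fife and McLeod (1977)]. We give full proofs because we need analytic dependence on the parameters. The dependence on the kernel comes from Lemmas 2.2 and 2.5.

Let $\phi\in\mathcal P$, $\alpha=2\phi_{aa}-\phi_{ab}$ and $\beta=2\phi_{bb}-\phi_{ba}$. The function
$$K(x,z)=\partial_zG(x,z)=\phi_{ab}(1-x)(1-z)+\alpha(1-x)z+\beta x(1-z)+\phi_{ba}xz$$
is positive on a neighborhood of $[0,1]^2$. With $\gamma=\alpha-\beta$ and $\Delta=\phi_{ab}\phi_{ba}-\alpha\beta$,
$$K(x,z)-K(z,x)=\gamma(z-x),\qquad \partial_x\partial_z\log K=\Delta/K^2.\tag{2}$$
We write $\mathcal G=\mathcal G_J$, so that
$$\mathcal GX(t)=f(X(t))+\int J(y)\int_{X(t)}^{X(t+y)}K(X(t),z)\,dz\,dy.\tag{3}$$
Lemmas 2.1 and 2.3 have counterparts obtained by exchanging the alleles, which replaces $X(t)$ by $1-X(-t)$.

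LEMMA 2.1. *Let $X$ be a front with $\mathcal GX>0$ on $\mathbb R$. Then $\inf\mathcal G(X-\delta)>0$ for all small $\delta>0$, and no front $Y$ satisfies $\mathcal GY\le0$.*

PROOF. Uniformly on $\mathbb R$, we have $\mathcal G(X-\delta)=\mathcal GX+\delta g+O(\delta^2)$, where $g$ is bounded and has the positive limits $-f'(0)$ and $-f'(1)$. The second term gives the first claim outside a compact interval, and the first term gives it inside.

If $Y$ is a front, $Y-X(\cdot-s)+\delta$ tends to $\delta$ at both ends. It is positive for large $s$ and takes negative values for very negative $s$. For some $s$ it is therefore nonnegative and vanishes at a point. At that point $\mathcal GY\ge\mathcal G(X(\cdot-s)-\delta)>0$, since $K>0$. □

LEMMA 2.2. *Let $X$ be a $C^1$ front with $X'>0$, and let $\Phi_y(x)=X(X^{-1}(x)+y)$. For continuous $\psi$, set $\Omega(x,z)=\psi(x)K(x,z)-\psi(z)K(z,x)$. Then*
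$$\int_{\mathbb R}\psi(X)\,\mathcal GX\,X'\,dt=\int_0^1\psi f\,dx+\int_0^1J(y)\int_0^1\!\int_x^{\Phi_y(x)}\Omega(x,z)\,dz\,dx\,dy.$$

PROOF. Substitute $x=X(t)$ in (3). For $y>0$, the contribution of $-y$ is minus the integral of $\psi(x)K(x,z)$ over $\{z<x<\Phi_y(z)\}$. Exchange the names of $x$ and $z$ in this integral and use that $J$ is even. □

LEMMA 2.3. *Let $X:\mathbb R\to[0,1]$ be nondecreasing, with $X(-\infty)=p^*$ and $\mathcal GX=0$ on $(-\infty,0)$. Then $X=p^*$ on $(-\infty,1)$.*

PROOF. With $Y=X-p^*\ge0$, the equation reads
$$(A+B)(p^*)\,Y(t)=\int J(y)\int_{p^*}^{X(t+y)}K(X(t),z)\,dz\,dy.$$
Since $K(p^*,p^*)-(A+B)(p^*)=f'(p^*)>0$, there are $\eta>0$ and $t_1<0$ such that $Y\ge(1+\eta)J*Y$ on $(-\infty,t_1]$. As $Y$ is nondecreasing and $J$ is even,
$$\eta\int_s^{t_1}J*Y\le\int_s^{t_1}(Y-J*Y)\le Y(s+1)\to0\qquad\text{as }s\to-\infty.$$
Hence $Y=0$ on $(-\infty,t_1]$. If $Y(t)=0$ and $t<0$, the equation gives $Y=0$ on $(-\infty,t+1)$. Iterating proves the lemma. □

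LEMMA 2.4. *The threshold $h_J$ exists, is unique and analytic, and satisfies (1).*

PROOF. The equation $\mathcal GX=0$ is equivalent to $X=\Gamma X$, where
$$\Gamma X=J*A(X)/S,\qquad S=J*(A+B)(X).$$
Here $S$ is bounded away from zero, and $\Gamma$ preserves nondecreasing functions. Since $J$ has bounded variation, $\Gamma X$ is Lipschitz, with a constant that is locally uniform in $\phi$. If $X$ is continuous and has limits at $\pm\infty$, then $(\Gamma X)'$ lies in $C_0=C_0(\mathbb R)$ and depends continuously on $(X,\phi)$ in the uniform norm.

For a standing wave, differentiation gives $X'=\mathcal TX'$, where
$$\mathcal Tw(t)=\frac1{S(t)}\int J(y)K(X(t),X(t+y))\,w(t+y)\,dy.$$
A zero of $X'$ would propagate to the whole line, so $X'>0$ and $0<X<1$.

*Uniqueness and range.* If $X$ is a standing wave for $\phi_{aa}=h$, then for any value of $\phi_{aa}$,
$$\mathcal GX=(\phi_{aa}-h)\,g,\qquad g=(1-X)\,J*X^2>0.\tag{4}$$
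Lemma 2.1 shows that $h$ is unique. Lemma 2.2 with $\psi=1$ shows that $\int_0^1f$ is a negative multiple of $\gamma$. Since
$$12\int_0^1f=h-\phi_{bb}+\kappa,\qquad \gamma=2(h-\phi_{bb})-\kappa,$$
this gives (1). For $\phi'\in\mathcal Q$, every $\phi_{aa}$ in the interval (1) gives a point of $\mathcal P$.

It remains to show that the set of $\phi'\in\mathcal Q$ that admit a standing wave is nonempty, closed and open. The last step also gives analyticity.

*Nonempty.* Take $\phi_{ab}=\phi_{ba}<\phi_{aa}=\phi_{bb}$, so that $p^*=1/2$. Consider the continuous nondecreasing functions from $[-n,n]$ to $[0,1]$ with $X(-t)=1-X(t)$, extended by $0$ on the left and $1$ on the right. Schauder's theorem gives one such function $X_n$ with $X_n=\Gamma X_n$ on $[-n,n]$. Let $t_n=\inf\{t:X_n(t)\ge3/4\}$.

If $t_n\to\infty$ along a subsequence, a Helly limit of $X_n(t_n+\cdot)$ solves the equation on $(-\infty,0)$. Its limit at $-\infty$ is a zero of $f$ in $[1/2,3/4]$, hence equals $p^*$. It is at least $3/4$ on $(0,\infty)$, which contradicts Lemma 2.3. So $t_n$ is bounded, and a subsequential limit of $X_n$ is a standing wave.

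*Closed.* Along a convergent sequence of parameters, translate the waves so that $X(0)=p^*/2$. By (1) and the Lipschitz bound, a subsequence converges to a nondecreasing solution. Its left limit is $0$ and its right limit is $p^*$ or $1$. The counterpart of Lemma 2.3 excludes $p^*$.

*Open.* Let $X$ be a standing wave. The limits of $\mathcal T1$ at $\mp\infty$ are $\phi_{ab}/\phi_{bb}$ and $\phi_{ba}/\phi_{aa}$. Hence $\mathcal T1\le\theta<1$ outside a compact interval $I$. Using a cutoff function, we can write $\mathcal T$ as a strict contraction plus a compact operator on $C_0$. Thus $\mathcal T-\mathrm{Id}$ is Fredholm of index zero.

We claim that if $w\in C_0$ and $\mathcal Tw\ge w$, then $w$ is a multiple of $X'$. Subtracting a multiple of $X'$, we may assume that $\max_Iw=0$. A positive maximum outside $I$ is impossible because $\theta<1$, so $w\le0$. A zero of $w$ then propagates to the whole line, which proves the claim.

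The map $(w,\phi_{aa})\mapsto(\mathcal G(X+w),w(0))$ of $C_0\times\mathbb R$ into itself is polynomial, also in $\phi'$. Its derivative at the wave is
$$(w,s)\mapsto\big(S(\mathcal Tw-w)+sg,\ w(0)\big),$$
which has index zero. If $(w,s)$ is in its null space, we may assume that $s\le0$. The claim then gives $w\in\mathbb RX'$, so $s=0$ and $w=0$. The analytic implicit function theorem now gives solutions $Y=X+w$ for nearby $\phi'$, with $\phi_{aa}$ analytic in $\phi'$.

Finally, $Y'\in C_0$ is positive on $I$ and is fixed by the analogue of $\mathcal T$ for $Y$. As in the claim, it cannot have a negative minimum outside $I$. So $Y$ is a standing wave. □

LEMMA 2.5. *Fix $\phi_{ba}<\phi_{ab}<2\phi_{ba}$, and let $J_1$ have smaller kurtosis than $J_2$. Then $h_{J_1}<h_{J_2}$ for some $\phi_{bb}>\phi_{ab}$.*

PROOF. For $\zeta\in[0,1]$ and small $\varepsilon>0$, take
$$\phi_{aa}=\phi_{ba}+\varepsilon^2(1-\zeta),\qquad \phi_{bb}=\phi_{ab}+\varepsilon^2\zeta.\tag{5}$$
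Then $f(x)=\varepsilon^2x(1-x)(x-\zeta)$. As $\varepsilon\to0$, $K$ converges to a positive function $K_0$ with $\gamma=-3\kappa$ and $\Delta=2\kappa^2$. For the moment, we regard $K$ in (3) as an independent variable, ranging over the functions near $K_0$ that are affine in each argument. All estimates are uniform in $K$. Set
$$k(x)=K(x,x),\qquad \psi(x)=\exp\int_0^x\gamma/k.$$
By (2), $(\psi k)'(x)=2\psi(x)\,\partial_zK(x,z)|_{z=x}$.

For a smooth positive $w$ on $[0,1]$, let $W=x^2(1-x)^2w$, and let $X$ be a front with $X'=\varepsilon\sqrt{W(X)}$. The integral in (3) is a smooth function of $x=X(t)\in[0,1]$ and of $\varepsilon$. It is even in $\varepsilon$ and vanishes at $x=0$ and $x=1$. Taylor's formula gives
$$\frac{\mathcal GX}{\varepsilon^2x(1-x)}=x-\zeta+\mathcal Lw+\varepsilon^2\mathcal M(w)+O(\varepsilon^4),\qquad \mathcal Lw=\frac{\sigma_2\,(\psi kW)'}{4\psi\,x(1-x)},$$
where $\mathcal M(w)$ is a smooth function on $[0,1]$ that depends smoothly on $w$ and $K$.

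For smooth $g$, let $\bar g$ be its mean under the weight $\psi\,x(1-x)$. The equation $\mathcal Lw=\bar g-g$ has the smooth solution given by
$$\psi kW(x)=\frac4{\sigma_2}\int_0^x\psi(s)\,s(1-s)(\bar g-g(s))\,ds,$$
because the right side vanishes to second order at both ends. The choice $g(x)=x$ gives a mean $\zeta_0\in(0,1)$ and a solution $w_0>0$. Neither $\zeta_0$ nor $\sigma_2w_0$ depends on $J$. The choice $g=\mathcal M(w_0)$ gives a mean $\zeta_1$ and a solution $w_1$. With $w=w_0+\varepsilon^2w_1$ and $\zeta_J=\zeta_0+\varepsilon^2\zeta_1$,
$$\mathcal GX=\varepsilon^2x(1-x)\big(\zeta_J-\zeta+O(\varepsilon^4)\big).\tag{6}$$

To compute $\zeta_1$, consider $\ell(x,z)=\log[\psi(x)K(x,z)/\psi(z)K(z,x)]$. Both $\ell$ and $\partial_z\ell$ vanish on the diagonal. By (2),
$$\partial_x\partial_z\ell=\Delta\big(K(x,z)^{-2}-K(z,x)^{-2}\big)=-\frac{2\gamma\Delta}{k(x)^3}(z-x)+O((z-x)^2).$$
Integrating twice, we find
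$$\Omega(x,z)=\frac{\gamma\Delta\,\psi(x)}{3k(x)^2}(z-x)^3+O((z-x)^4).$$
Apply Lemma 2.2, which only uses (3), with $\zeta=\zeta_J$. Its left side is $O(\varepsilon^6)$ by (6). With $W_0=x^2(1-x)^2w_0$, the terms of order $\varepsilon^4$ on its right side give
$$\zeta_1\int_0^1\psi\,x(1-x)\,dx=\frac{\gamma\Delta\,\sigma_4}{24}\int_0^1\frac{\psi W_0^2}{k^2}\,dx.$$
Therefore $\zeta_1=c(K)\,\gamma\Delta\,\sigma_4/\sigma_2^2$, where $c(K)>0$ is continuous and does not depend on $J$. Since $\gamma\Delta$ is close to $-6\kappa^3$, we get $\zeta_{J_1}-\zeta_{J_2}\ge c\varepsilon^2$ for some $c>0$.

Now let $K$ depend on $(\varepsilon,\zeta)$ through (5). By the intermediate value theorem, some $\zeta\in(0,1)$ equals $(\zeta_{J_1}+\zeta_{J_2})/2$. For small $\varepsilon$, (6) then provides fronts with $\mathcal G_{J_1}X_1>0>\mathcal G_{J_2}X_2$. By (4) and Lemma 2.1, $h_{J_1}<\phi_{aa}<h_{J_2}$. □

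By Lemma 2.5, the analytic function $h_{J_1}-h_{J_2}$ does not vanish identically on $\mathcal Q$, nor on any of the half-lines in the last statement of Theorem 1. This completes the proof of Theorem 1.

**3. Comparison with the mean-field dynamics.** In Sections 3 and 4 we assume that $\phi\in\mathcal P$ and that $\mathcal G_JX>0$ for some $J\in\mathcal J$ and some Lipschitz front $X$. By (4), this holds if $\phi_{aa}>h_J$. It holds after exchanging the alleles if $\phi_{aa}<h_J$.

Throughout, $m$ is large. The positive constants $c$ and $C$ do not depend on $m$ and are uniform for parameters in a small neighborhood of $\phi$.

Let $\|x\|=\|x\|_1$ for (NN) and $\|x\|=\|x\|_\infty/L$ for (LR), and let $\Lambda_r$ be the ball of radius $r$. In both cases,
$$|\Lambda_r|\le(3mr)^m\quad\text{for }r\ge1,\qquad \max_xP^4(0,x)\le m^{-2}.\tag{7}$$
For (NN), the second bound follows from $P^4(0,x)\le P^4(0,0)\le3/(2d)^2$.

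3.1. *Fluctuations.* Let $\lambda=\phi_{aa}+\phi_{bb}$. Each gene at $x$ receives arrows from $z$ at rate $\lambda P(x,z)$, each carrying a uniform mark in $[0,\lambda]$. The gene is set to $1$ if the mark is below $A(\xi(z))$, and to $0$ if the mark is above $\lambda-B(\xi(z))$. This construction is monotone. A *path* moves forward in time and may jump along arrows. Every gene of type $b$ is joined by a path to a gene of type $b$ at each earlier time.

A *profile* is a function $p:\mathbb Z^d\times\{1,2\}\to[0,1]$. We write $q(x)=\sum_i(1-p(x,i))$. Starting from $p$ means starting from the product measure with marginals $p$. Let $M_tp$ be the solution at time $t$ of
$$\partial_tp(x,i)=(1-p(x,i))\,PA(p)(x)-p(x,i)\,PB(p)(x).$$

Let $c_0=\min(A+B)>0$. Take $C_0\ge\max(1,2\lambda)$ larger than the Lipschitz constants of $A$ and $B$ for the maximum norm, and set $H_t=\exp(C_0tP)$. Write $[g]_+(x)=\max_i g(x,i)_+$. Subtracting the equations for two solutions and using the monotonicity of $A$ and $B$ gives
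$$[M_tp-M_tp']_+\le e^{-c_0t}H_t\,[p-p']_+.\tag{8}$$
In particular, $M_t$ is monotone.

The expected number of paths from $(y,0)$ to $(x,t)$ is at most $H_t(x,y)$. From $\sum_{n\ge r}s^n/n!\le e^{3s-r}$ we get
$$\sum_{\|y\|\ge r}P^jH_t(0,y)\le e^{j+3C_0t-r},\qquad \mathbb P(\text{some path to }(0,t)\text{ has at least }r\text{ arrows})\le e^{3C_0t-r}.\tag{9}$$

For a continuous function $F$ of the configuration, let $\operatorname{osc}F(y)$ be the largest change in $F$ caused by modifying site $y$.

LEMMA 3.1. *Start from a profile $p$, and fix $t$ and $\eta>0$ independent of $m$.*

(a) $\operatorname{Var}F(\xi_t)\le C\|\operatorname{osc}F\|_1\|\operatorname{osc}F\|_\infty$.

(b) *If $\|\operatorname{osc}F\|_1\le C$ and $\|\operatorname{osc}F\|_\infty\le Cm^{-2}$, then $\mathbb P(F(\xi_t)\ge\mathbb EF(\xi_t)+\eta)\le e^{-cm^2}$.*

(c) $\|\mathbb E\xi_t-M_tp\|_r\le C\|q\|_r/|\mathcal N|$ *for $r=1$ and $r=\infty$.*

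PROOF. Discrepancies travel along paths, so the oscillation of $\xi\mapsto\mathbb E_\xi F(\xi_s)$ is at most $H_s\operatorname{osc}F$, as in Chapter I of Liggett (1985). Consider the martingale obtained by conditioning $F(\xi_t)$ first on the initial genes, one at a time, and then on the trajectory.

Revealing a gene at $y$ gives an increment of at most $H_t\operatorname{osc}F(y)$, with conditional variance at most $q(y)(H_t\operatorname{osc}F(y))^2$. A flip at $(y,s)$ gives an increment of at most $H_{t-s}\operatorname{osc}F(y)$. Flips at $y$ occur at rate at most $2\lambda$. They require a $b$ at $y$ or at the origin of the arrow, so their mean rate is at most $2\lambda(\mathrm{Id}+P)H_sq(y)$. Adding up the covariations of two such martingales,
$$|\operatorname{Cov}(F(\xi_t),F'(\xi_t))|\le C\|\operatorname{osc}F'\|_\infty\sum_y\operatorname{osc}F(y)\,(\mathrm{Id}+P)H_tq(y).\tag{10}$$
This gives (a).

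In (b), both the increments and the predictable quadratic variation are at most $Cm^{-2}$, and Bernstein's inequality for martingales applies.

For (c), the forward equation for the law of $\xi_s(x)$ involves expectations of a function of $\xi_s(x)$ times $PA(\xi_s)(x)$ or $PB(\xi_s)(x)$. These averages have oscillations at most $C/|\mathcal N|$. By (10), factorizing the expectations produces an error of at most $C|\mathcal N|^{-1}(\mathrm{Id}+P)H_sq(x)$. The factorized system is Lipschitz in $\ell^r$. It is solved by the product laws with marginals $M_sp$, because $A$ and $B$ are affine in each gene. Gronwall's lemma gives (c). □

3.2. *Barriers.* By Lemma 2.1, we can fix $\delta_0\in(0,1-p^*)$ with $\inf\mathcal G_J(X-\delta_0)>0$. Let $\Theta=(X-\delta_0)_+$. Since $K>0$, $\mathcal G_J\Theta$ is bounded away from zero on $\{\Theta>0\}$. Decreasing $\epsilon$ if needed, we may assume that $\vartheta=p^*+\epsilon<1-\delta_0$. There is then $R$ such that $\Theta=0$ on $(-\infty,-R]$ and $\Theta\ge\vartheta$ on $[R,\infty)$.

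Choose $u\in\mathbb R^d$ as follows. For (LR) and $J=J_e$, take $u=e/L$. For (NN), let $u_i$ be the $i/(d+1)$ quantile of $|Y|$, where $Y$ has density $J$. In both cases $|u\cdot y|\le\|y\|$, and for $y$ uniform in $\mathcal N$ the law of $u\cdot y$ converges to $J$. As $\Theta$ is Lipschitz, there is $\mu_0>0$ such that, for large $m$,
$$\sum_yP(0,y)\,G(\Theta(t),\Theta(t+u\cdot y))\ge\mu_0\qquad\text{whenever }\Theta(t)>0.\tag{11}$$
This inequality persists for nearby parameters, and it is all that we use from now on. It also holds for the constant function $\vartheta$ in place of $\Theta$, if $\mu_0$ is small. *The rest of this subsection applies to both functions.*

Let $\Theta_s(x,i)=\Theta(u\cdot x+s)$. At a site where $\Theta_{s+v\tau}>0$, (8) and (11) give
$$M_\tau\Theta_s\ge M_\tau\Theta_{s+v\tau}-Cv\tau\ge\Theta_{s+v\tau}+\tau(\mu_0-C\tau-Cv).$$
Fix $\tau,v\in(0,1)$ small and iterate. There is $\mu>0$ such that, for every positive multiple $T$ of $\tau$,
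$$M_T\Theta_s\ge\Theta_{s+vT}+4\mu\qquad\text{on }\{\Theta_{s+vT}>0\}.\tag{12}$$
Fix such a $T$, and then $\delta>0$, with
$$e^{-c_0T}\sum_{j<4}(C_0T)^j/j!\le\mu/2,\qquad e^{C_0T}\delta\le\mu/2.\tag{13}$$
We say that a profile $p$ *lies above* $\Theta_s$ if
$$V_x^s(p):=P^4[\Theta_s-M_Tp]_+(x)\le\delta\qquad\text{for all }x.$$
Averaging over four steps makes failures rare enough to beat the volume in (7). By (8),
$$V_x^s(p)\le P^4H_Tq(x).\tag{14}$$

LEMMA 3.2. *If $p$ lies above $\Theta_s$, then $M_{2T}p\ge\Theta_{s+vT}+3\mu$ on $\{\Theta_{s+vT}>0\}$. Moreover, starting from $p$,*
$$\mathbb P\big(V_x^{s+vT}(\xi_T)>\delta\big)\le e^{-cm^2}\qquad\text{for every }x.$$

PROOF. Let $g=[\Theta_s-M_Tp]_+$. Then $g\le1$, and $P^jg\le\delta$ for $j\ge4$. By (8) and (13), $M_T\Theta_s-M_{2T}p\le\mu$. The first claim follows from (12).

Fix $(y,i)$ with $\Theta_{s+vT}(y,i)>0$ and let $F(\xi)=M_T\xi(y,i)$. Two applications of Lemma 3.1(c) and the Markov property give $\mathbb EF(\xi_T)\ge M_{2T}p(y,i)-C/|\mathcal N|$. By (8),
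$$\operatorname{osc}F(z)\le e^{-c_0T}\mathbf 1\{z=y\}+C/|\mathcal N|,\qquad \|\operatorname{osc}F\|_1\le C.$$
Let $F'$ be $F$ evaluated after resetting site $y$ to $aa$. Then $0\le F'-F\le\mu$, and $\operatorname{Var}F'(\xi_T)\le C/|\mathcal N|$ by Lemma 3.1(a). Since $\mathbb EF'(\xi_T)\ge\Theta_{s+vT}(y,i)+\mu$,
$$\mathbb E\big(\Theta_{s+vT}(y,i)-F(\xi_T)\big)_+\le\mathbb E|F'(\xi_T)-\mathbb EF'(\xi_T)|\le C|\mathcal N|^{-1/2}.$$
Hence $\mathbb EV_x^{s+vT}(\xi_T)\le\delta/2$. The oscillation of $V_x^{s+vT}$ is at most $P^4H_T(x,\cdot)$, so (7) and Lemma 3.1(b) conclude the proof. □

LEMMA 3.3. *Start from a profile that lies above $\Theta_s$ and equals $1$ outside $\Lambda_{m^2}$. With probability at least $1-e^{-cm^2}$, $\xi_{kT}$ lies above $\Theta_{s+vkT}$ for all $1\le k\le m^2/T$.*

PROOF. For $x\in\Lambda_{m^3}$, apply Lemma 3.2 at the first step where the property fails. There are at most $e^{Cm\log m}$ pairs $(x,k)$. For the other sites, (14), Markov's inequality and (9) bound the sum of the failure probabilities at step $k$ by
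$$\delta^{-1}\sum_{\|x\|>m^3}P^4H_{(k+1)T}\,q(x)\le C|\Lambda_{m^2}|\,e^{Cm^2-m^3}.\qquad\square$$

LEMMA 3.4. *There is a constant $T_1$ with the following property. Start from a profile that lies above the constant $\vartheta$ and equals $1$ outside $\Lambda_{m^2}$. Then, for $t\le m^2$,*
$$\mathbb P(\text{some gene is of type }b\text{ at time }t)\le2|\Lambda_{m^2}|\,2^{-\lfloor t/T_1\rfloor}+e^{-cm^2}.$$

PROOF. Let $p$ lie above $\vartheta$, with $\|q\|_1<\infty$. Lemma 3.2 gives $M_{2T}p\ge\vartheta>p^*$. So for any $\eta>0$, we have $1-M_tp\le\eta$ everywhere after a time $t_\eta$ that does not depend on $p$ or $m$. From then on, the mean-field equation gives
$$\frac d{dt}\|1-M_tp\|_1\le-\big(\phi_{aa}(1-\eta)^2-\phi_{ba}-\eta\phi_{bb}\big)\|1-M_tp\|_1.$$
Fix $\eta$ so that the rate is positive. By (8), the norm grows by at most a constant factor before $t_\eta$. Hence $\|1-M_{T_1}p\|_1\le\|q\|_1/4$ for a large multiple $T_1$ of $T$. By Lemma 3.1(c), the expected number of genes of type $b$ at time $T_1$ is at most $\|q\|_1/2$.

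Iterate this bound on the event that the configuration lies above $\vartheta$ at the successive multiples of $T_1$. Lemma 3.3 controls the complement of this event. □

**4. Proof of Theorem 2.** By compactness and symmetry, it suffices to prove the statements in favor of $a$ under the assumptions of Section 3. We say that a site *carries* $b$ if it is not $aa$. Let
$$T_0\in[m^{3/2},2m^{3/2}],\qquad R_0=(3C_0+1)T_0,\qquad r_0=vT_0/8.$$

4.1. *The block estimate.* Let $\bar\xi$ be $bb$ on $\{y\in\Lambda_{R_0}:u\cdot y\le r_0\}$ and $aa$ elsewhere. Let $E_u$ be the event that every path to $(0,T_0)$ has fewer than $R_0$ arrows, and that the process started from $\bar\xi$ is $aa$ at $(0,T_0)$. By monotonicity, the following holds on $E_u$ for every initial configuration: if the origin carries $b$ at time $T_0$, then some $y\in\Lambda_{R_0}$ with $u\cdot y>r_0$ carries $b$ at time $0$.

LEMMA 4.1. $\mathbb P(E_u)\ge1-e^{-cT_0}$.

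PROOF. The condition on paths follows from (9). By (8) and (9), $\bar\xi$ lies above $\Theta_s$ for $s=-r_0-C$, if $C$ is a large enough constant. Let $\eta=v/(96C_0)$, and let $t_1$ be a multiple of $T$ with $\eta T_0\le T_0-t_1\le2\eta T_0$. By Lemma 3.3, $\xi_{t_1}$ lies above $\Theta_{s+vt_1}$ with probability at least $1-e^{-cm^2}$. Since $s+vt_1\ge3r_0-C$, this profile is at least $\vartheta$ on $\Lambda_{2r_0}$.

Let $\xi'$ be obtained from $\xi_{t_1}$ by resetting all sites outside $\Lambda_{r_0}$ to $aa$. Then $\xi'$ lies above $\vartheta$. Indeed, the required inequality follows from monotonicity when $\|x\|\le2r_0-4$, and from (14) and (9) otherwise.

By Lemma 3.4 and (7), the process restarted from $\xi'$ has no $b$ at time $T_0$, except with probability $e^{-cT_0}$. It agrees with $\xi$ at $(0,T_0)$ unless some path from time $t_1$ to this point has at least $r_0$ arrows. By (9), the latter event has probability at most $e^{-r_0/2}$. □

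4.2. *Tracing genes backward.* The events $E_u$ are strongly dependent in space. We avoid this dependence by following a single sequence of sites, which meets each time slab only once.

Assign to each site $x$ a direction $u(x)$ for which Lemma 4.1 holds. Set $\chi(x,k)=0$ if the translate of $E_{u(x)}$ by $(x,kT_0)$ occurs. Otherwise, let $\chi(x,k)$ be the maximum of $R_0$ and the largest number of arrows in a path from time $kT_0$ to $(x,(k+1)T_0)$. A *chain of length $n$ from $x$* is a sequence $x_n=x,x_{n-1},\dots,x_0$ with
$$\|x_k-x_{k+1}\|\le\max(R_0,\chi(x_{k+1},k)).$$
Its *cost* is $\sum_k\chi(x_{k+1},k)$.

If $x$ carries $b$ at time $nT_0$, there is a chain from $x$ such that each $x_k$ carries $b$ at time $kT_0$ and
$$u(x_{k+1})\cdot(x_k-x_{k+1})>r_0\qquad\text{whenever }\chi(x_{k+1},k)=0.\tag{15}$$

LEMMA 4.2. *Fix $\eta>0$. For large $m$, all $n\ge1$ and all $r\ge0$, the probability that some chain of length $n$ from $x$ costs at least $\eta nT_0+r$ is at most $e^{-c(\eta nT_0+r)}$.*

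PROOF. By Lemma 4.1 and (9), there is $c_1>0$ with $\mathbb P(\chi\ge s)\le e^{-c_1s}$ for all $s\ge R_0$. By (7),
$$\mathbb E\big[\,|\Lambda_{\max(R_0,\chi)}|\,e^{c_1\chi/2}\big]\le e^{Cm\log m}.$$
Different time slabs are independent, so the expected sum over chains of $\exp(c_1\,\mathrm{cost}/2)$ is at most $e^{Cnm\log m}$. Since $m\log m=o(T_0)$, Markov's inequality gives the lemma. □

LEMMA 4.3. *There are constants $c_2,C_2$ such that, for $t\ge m^{3/2}$, the following holds with probability at least $1-e^{-c_2t}$. Every path to $(0,t)$ has fewer than $C_2t$ arrows. Moreover, for every initial configuration, if the origin carries $b$ at time $t$, then two sites $y^\pm\in\Lambda_{C_2t}$ with $\pm u\cdot y^\pm\ge c_2t$ carry $b$ at time $0$.*

PROOF. Write $t=nT_0$ with $T_0\in[m^{3/2},2m^{3/2}]$, and take $u(x)=u$ for all $x$. By Lemma 4.2, we may assume that every chain of length $n$ from the origin costs at most $nr_0/4$. Each step of the chain in (15) increases $u\cdot x$ by at least $r_0-2\chi$. Hence $u\cdot x_0\ge nr_0/2$ and $\|x_0\|\le2nR_0$. Since $\mathcal N$ is symmetric, the same argument applies to $-u$. The bound on paths is (9). □

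4.3. *Finitely many genes.* Suppose that all genes of type $b$ start in $\Lambda_r$, and let $t>\max(m^{3/2},r/c_2)$. Two sites of $\Lambda_r$ cannot satisfy $u\cdot(y^+-y^-)\ge2c_2t$. By Lemma 4.3, each site therefore carries $b$ at time $t$ with probability at most $e^{-c_2t}$.

By (9), the expected number of sites outside $\Lambda_{r+(3C_0+1)t}$ that carry $b$ is at most $|\Lambda_r|e^{-t}$. For fixed $m$, balls grow polynomially, and part 1 follows.

4.4. *Product measures.* We use a recursion on time scales, in the spirit of Fontes, Schonmann and Sidoravicius (2002) and Morris (2011). By monotonicity we may take $p=\vartheta$. Let $\pi(t)$ be the probability that the origin carries $b$ at time $t$. Fix $\theta\le1/2$ with $2(3C_0+1)\theta<c_2$.

The profile equal to $\vartheta$ on $\Lambda_{m^2}$ and to $1$ elsewhere lies above $\vartheta$. Lemma 3.4 and (9) then give
$$\pi(t_0)\le\exp(-c_3m^{3/2})\qquad\text{for }t_0\in[m^{3/2},m^{3/2}/\theta].$$

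For $\theta t\ge m^{3/2}$, apply Lemma 4.3 to the time interval $[\theta t,t]$. Except with probability $e^{-c_2t/2}$, a $b$ at $(0,t)$ requires two sites of $\Lambda_{C_2t}$, at distance at least $c_2t$, that carry $b$ at time $\theta t$.

For a given site, consider the event that it carries $b$ at time $\theta t$ and that all paths to it have fewer than $(3C_0+1)\theta t$ arrows. This event depends only on the initial genes and arrows within that distance. By the choice of $\theta$, the two events are independent. Using (9),
$$\pi(t)\le e^{-c_2t/2}+|\Lambda_{C_2t}|^2\big(\pi(\theta t)^2+2e^{-\theta t}\big).$$

Let $t_k=\theta^{-k}t_0$ and $s_k=\min(c_3,c_2/2,1/2)\,(3/2)^km^{3/2}$. If $\pi(t_k)\le e^{-s_k}$, then
$$\pi(t_{k+1})\le4|\Lambda_{C_2t_{k+1}}|^2e^{-2s_k}\le e^{Cm(k+\log m)-2s_k}\le e^{-s_{k+1}},$$
for large $m$, uniformly in $k$. Thus $\pi(t)$ decays like a stretched exponential.

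The expected number of flips from $a$ to $b$ at a site is at most $2\lambda\int_0^\infty\pi(t)\,dt<\infty$. Each site therefore changes finitely often. Since $\pi(t)\to0$, its final state is $aa$. This proves part 2.

4.5. *Mutations.* We use two known results.

The first is a case of the stability theorem of Toom (1980); see also Section 1.2 of Swart, Szabó and Toninelli (2022). Let $Y^\pm\subset\mathbb Z^d$ be finite sets with disjoint convex hulls. Start with no marked cell. At each step, mark $z$ if both $z+Y^+$ and $z+Y^-$ contained a marked cell at the previous step, or if an independent error of probability $\eta$ occurs at $z$. Then the probability that a cell is marked tends to zero with $\eta$, uniformly in time.

The second is due to Liggett, Schonmann and Stacey (1997). A field of errors with a fixed range of dependence and small enough marginal probability is dominated by independent errors of probability $\eta$.

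Fix $m$, let $t$ be large, and partition $\mathbb Z^d$ into cubes of side $\lfloor c_2t/2d\rfloor$. Mark a cube at step $n$ if one of its sites carries $b$ at time $nt$. Declare an error in a cube if, during the step, the event of Lemma 4.3 fails at one of its sites or a mutation occurs within distance $C_2t$ of the cube.

The range of dependence of the errors is bounded uniformly in $t$. Their probability is as small as we wish if $t$ is large and the mutation rates are then small. In the absence of an error, a marked cube requires marked cubes at the previous step in two finite sets of displacements $Y^\pm$. These sets can be chosen independent of $t$, and they satisfy $\pm u\cdot y>0$ on $Y^\pm$.

Starting from all $aa$, the frequency of $b$ is therefore below $1/3$ at all times $nt$. By attractiveness, the process converges to a stationary distribution with frequency of $b$ at most $1/3$. Exchanging the alleles gives another one with frequency of $b$ at least $2/3$. This completes the proof of Theorem 2.

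**5. Proof of Theorem 3.** Assume that $\phi_{aa}>h_+$, which implies $\phi\in\mathcal P$. For each $e$ with $\|e\|_1=1$, we have a function $\Theta$ satisfying (11) with $u=e/L$. After halving $\mu_0$, the same function works for all directions near $e$. By compactness, finitely many functions suffice. Hence Lemma 4.1 holds for all $u=e/L$ with common constants.

Let $|x|=\|x\|_2/L$. Take $u(x)=-x/(L\|x\|_1)$ for $x\ne0$, and any direction at the origin. Consider a chain satisfying (15). At a step with $\chi=0$,
$$|x_k|^2\le|x_{k+1}|^2-2r_0|x_{k+1}|+dR_0^2.$$
Set $\rho=dR_0^2/r_0$ and $C_3=\sqrt d+1$. At every step, with $\chi=\chi(x_{k+1},k)$, we obtain
$$|x_k|\le\begin{cases}|x_{k+1}|-r_0/2+C_3\chi&\text{if }|x_{k+1}|\ge\rho,\\ \rho+C_3R_0+C_3\chi&\text{otherwise.}\end{cases}\tag{16}$$

Define the constant $\eta$ by $C_3\eta T_0=r_0/4$, and fix $L$ large. Let $\mathcal E_r$ be the event that, for all $n\ge1$ and all $|x|\le\max(\rho,nr_0/4)$, every chain of length $n$ from $x$ costs less than $\eta nT_0+r$. By Lemma 4.2, $\mathbb P(\mathcal E_r)\to1$ as $r\to\infty$.

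On $\mathcal E_r$, suppose that a site with $|x|\le nr_0/4$ carries $b$ at time $nT_0$, and consider its chain. Let $j$ be the smallest index $j\ge1$ with $|x_j|<\rho$, or $j=n$ if there is none. Summing (16) from $x_j$ to $x_0$ gives in both cases
$$|x_0|\le r':=\rho+C_3R_0+r_0/2+C_3r.$$
Suppose now that the initial configuration is $aa$ on $\{|x|\le r'\}$. On $\mathcal E_r$, the ball $\{|x|\le nr_0/4\}$ is then free of $b$ at time $nT_0$ for every $n$. By (9) and the Borel–Cantelli lemma, each site is $aa$ from some time on, almost surely on $\mathcal E_r$.

A single gene of type $a$ makes the ball of radius $r'$ around it entirely $aa$ at time $1$ with positive probability. It suffices that a prescribed sequence of arrows with marks below $\phi_{ab}/2$, and no other arrow, enters the ball. These events are independent for disjoint balls. Starting with infinitely many genes of type $a$, such a ball therefore exists at time $1$ almost surely. The Markov property and the limit $r\to\infty$ give the result for $a$.

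If $\phi_{aa}<h_-$ and $\phi\in\mathcal P$, the same proof applies with the alleles exchanged. If $\phi\notin\mathcal P$, then (1) allows us to increase $\phi_{aa}$ to a value below $h_-$ for which $\phi\in\mathcal P$. The resulting attractive process dominates the original one in the graphical construction, so $b$ fixates in the original process as well. □
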